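# Göpel invariants as values of automorphic forms: a short proof of Kondō's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondō proved that 135 meromorphic automorphic forms on the complex 6-ball embed the moduli space of plane quartics with level 2 structure birationally in $\mathbb P^{14}$, and that this embedding is Coble's map. We give a short proof. Evaluated on the period of an explicit double plane, each form is a polynomial of degree 21 in the coordinates of seven points. It is divisible by a Göpel invariant, which also has degree 21. No Borcherds product is needed, and Coble's theorem is reproved rather than assumed.

## 1. Introduction

Seven ordered points in general position in $\mathbb P^2$ determine a plane quartic with level 2 structure, and hence a K3 surface. The periods of this surface define a map $p$ from the moduli space $P_2^7$ of seven points to a ball quotient $Y=\mathcal B/(\tilde\Gamma\cdot\mathbb Z/2\mathbb Z)$ [K1].

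There are 135 sets $M$ of seven mutually orthogonal positive roots of $E_7$. To each of them Coble [C] attached a polynomial $G_M$, the Göpel invariant, and Kondō [K2] attached a meromorphic automorphic form $F_M$ of weight 2. The definitions are recalled in §2.

**Theorem 1** (Kondō [K2, Theorem 11.1]). *The 135 forms $F_M$ span a space of dimension 15 on the ball. They define an $\mathrm{Sp}_6(\mathbb F_2)$-equivariant rational map $\varphi:Y\dashrightarrow\mathbb P^{14}$ which is birational onto its image. The image satisfies 63 cubic relations, one for each positive root. Under the birational identification $p$, the map $\varphi$ coincides with the map $\psi$ given by the Göpel invariants.*

**Previous work.** The statements about $\psi$ alone are due to Coble [C]; see also [DO, Ch. IX] and [CGL]. The only proof of Theorem 1 that I know is Kondō's, which follows the method of Allcock and Freitag [AF]. It has four steps.

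1. Decompose a Weil representation using the character table of $\mathrm{SL}_2(\mathbb Z/4)$.
2. Compute Eisenstein series and cusp forms in an obstruction space of weight 7, and so obtain a Borcherds product of weight 18. Compare its 15th power with $\prod F_M$ to find the divisor of each $F_M$.
3. Determine the ramification of $\mathcal B\to Y$. Extend $p$ over a blow-up of $P_2^7$, as an isomorphism in codimension one away from the hyperelliptic locus.
4. Compare the divisors of $F_M/F_{M'}$ and $G_M/G_{M'}$, and quote Coble's theorem.

**What is new.** We replace these steps by one local lemma and a degree count. The method gives the values of the forms, not only their ratios. Let $m(x)\in\mathbb C^{10}$ be the vector of cubic monomials in $x\in\mathbb C^3$. For $v=(v_1,\dots,v_7)\in(\mathbb C^3)^7$ put
$$J_v(x)=\det\big(m(v_1),\dots,m(v_7),\partial_1m(x),\partial_2m(x),\partial_3m(x)\big).$$
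Let $\Omega=x_1\,dx_2\wedge dx_3-x_2\,dx_1\wedge dx_3+x_3\,dx_1\wedge dx_2$.

**Theorem 2.** *Let $\omega_v$ be the period vector of the 2-form $\Omega/w$ on the K3 surface $w^2=J_v(x)$. There is a constant $c\ne0$ such that*
$$F_M(\omega_v)=\pm c\,G_M(v)$$
*for all $M$ and all $v$ in general position. The sign depends only on $M$.*

We quote the two results that underlie the statement of Theorem 1: the construction of the ball quotient in [K1] (§2.3), and Borcherds' additive lift (§2.4). Otherwise we use only classical facts about roots, surfaces and the symmetric group. No result of [K2] is used.

**Credit.** Looijenga [L] used a normalized 2-form to identify the invariants of unmarked quartics with meromorphic automorphic forms. Matsumoto and Terasoma [MT] proved a formula of the same Thomae type as Theorem 2 for six lines. The K3 surface of a nodal quartic is studied in [K1, §4]. Forcing zeros by reflections and matching constants by three-term relations are ideas taken from [K2].

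## 2. Definitions

### 2.1. Göpel invariants

Let $N$ be the lattice with orthogonal basis $e_0,\dots,e_7$, where $e_0^2=1$ and $e_i^2=-1$ for $i>0$. Put $\kappa=3e_0-e_1-\dots-e_7$, so that $x\cdot\kappa\equiv x^2\pmod 2$. The 63 positive roots of $\kappa^\perp\cong E_7$ are
$$\alpha_{ij}=e_i-e_j,\qquad \alpha_{ijk}=e_0-e_i-e_j-e_k,\qquad \alpha_i=2e_0-\sum_{j\ne 0,i}e_j .$$
The Weyl group acts transitively on them, if roots are taken up to sign.

A *Göpel set* is a set of seven mutually orthogonal positive roots. There are two orbits of Göpel sets under $\mathfrak S_7$ [C, §28], [DO, Ch. IX]. The 30 *Fano sets* consist of the $\alpha_{ijk}$ with $ijk$ running over the lines of a Fano plane. Two examples, exchanged by transposing 2 and 3, are
$$M_1:\ 123,145,167,246,257,347,356,\qquad M_2:\ 123,145,167,346,357,247,256 .$$
The 105 *Pascal sets* form the orbit of
$$M_0=\{\alpha_1,\alpha_{123},\alpha_{145},\alpha_{167},\alpha_{23},\alpha_{45},\alpha_{67}\}.$$

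Write $(ijk)=\det(v_i,v_j,v_k)$. Let $Q_i$ be the $6\times6$ determinant of the quadratic monomials in the $v_j$, $j\ne i$. It vanishes when these six points lie on a conic. These 42 polynomials are irreducible and pairwise non-proportional. Put
$$d_{\alpha_{ijk}}=(ijk),\qquad d_{\alpha_i}=Q_i,\qquad d_{\alpha_{ij}}=1,\qquad G_M=\prod_{\alpha\in M}d_\alpha .$$
Each $G_M$ is $\mathrm{SL}_3$-invariant and cubic in each $v_i$, so it has total degree 21. The classical identity
$$\pm Q_1=(246)(257)(347)(356)-(346)(357)(247)(256)$$
can be checked by taking $v_2,v_4,v_6$ to be the standard basis. It gives
$$G_{M_0}=\pm(G_{M_1}-G_{M_2}),\tag{1}$$
which is how $G_{M_0}$ is defined in [K2].

### 2.2. The surfaces

Let $U\subset\mathbb C^{21}$ be the set where no $d_\alpha$ vanishes, that is, where the points are in general position. Let $U'$ be the set where at most one $d_\alpha$ vanishes. The complement of $U'$ has codimension 2.

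For $v\in U'$ the seven points are distinct, no four are collinear, and they do not all lie on a conic. Their blow-up $S_v$ is therefore a weak del Pezzo surface of degree 2, with Picard lattice $N$. We recall its geometry [D, Ch. 8]. The cubics through the points form a net, which defines a morphism $S_v\to\mathbb P^2$ of degree 2. Let $R_v\in|-2K_{S_v}|$ be its ramification divisor.

* If $v\in U$, the morphism is a double cover branched along a smooth quartic, and $R_v$ is smooth.
* If $d_\alpha(v)=0$, then $S_v$ has exactly one $(-2)$-curve $E$, of class $\alpha$. The surface $S_v$ is the minimal resolution of a double plane branched along a quartic with one node.

In the second case the double plane is locally $u^2=xy$. In each of the two standard charts of its resolution, the morphism has the form $(x,t)\mapsto(x,xt^2)$, with Jacobian $2xt$. Hence $R_v=E+R'$, where $R'$ is smooth and meets $E$ transversally in two points.

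The net of cubics is the annihilator of $m(v_1),\dots,m(v_7)$, so $J_v$ is a non-zero multiple of the Jacobian determinant of the net. Thus $J_v\Omega^{-2}$ is a section of $-2K_{S_v}$ with divisor $R_v$. The corresponding double covers $w^2=J_v$ of the surfaces $S_v$ form a family $X_v$ over $U'$.

For $v\in U$, the surface $X_v$ is a K3 surface with nowhere vanishing 2-form $\Omega/w$. For $v\in U'\setminus U$ it has exactly two singular points, ordinary double points over $E\cap R'$, and the same description applies to its minimal resolution.

### 2.3. The ball

The following construction is from [K1, §2]. For $v\in U$, the surface $X_v$ is the cyclic fourfold cover of $\mathbb P^2$ branched along the quartic. Let $\sigma$ be the deck transformation that multiplies the 2-form by $\sqrt{-1}$. Fix a base point of $U$, with double cover $\pi:X\to S$, and put
$$L=H^2(X,\mathbb Z),\qquad \rho=\sigma^*,\qquad L_\pm=\ker(\rho^2\mp1).$$
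Then $L_+=\pi^*N\cong N(2)$, and $\rho$ acts on $N$ as the Geiser involution $x\mapsto-x+(x\cdot\kappa)\kappa$. The lattice $L_-=L_+^\perp$ has signature $(2,12)$ and has a unimodular hyperbolic plane as an orthogonal summand.

Since $L$ is unimodular, $L_-^*/L_-$ is identified with $A=N/2N$. Explicitly, $\lambda\in L_-^*$ has class $\bar\lambda=x$ when $\lambda+\frac12\pi^*x\in L$. With $q(x)=-x^2/2 \bmod 2$ we have
$$\lambda^2\equiv q(\bar\lambda),\qquad 2\langle\lambda,\mu\rangle\equiv\bar\lambda\cdot\bar\mu\pmod 2.\tag{2}$$

The ball $\mathcal B$ is the projectivization of the cone
$$\hat{\mathcal B}=\{z\in L_-\otimes\mathbb C:\ \rho z=\sqrt{-1}\,z,\ \langle z,\bar z\rangle>0\}.$$
Let $\Gamma$ be the centralizer of $\rho$ in $\mathrm O(L_-)$, and let $\tilde\Gamma$ be the subgroup acting trivially on $A$. Then $\Gamma/\tilde\Gamma\langle\rho\rangle\cong\mathrm{Sp}_6(\mathbb F_2)$, and
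$$Y=\mathcal B/\tilde\Gamma\langle\rho\rangle=\mathcal B/\tilde\Gamma .$$

By parallel transport, the class $\omega_v$ of $\Omega/w$ is a multivalued holomorphic function $U\to\hat{\mathcal B}$. The monodromy commutes with $\rho$ and fixes $L_+$, so it lies in $\tilde\Gamma$. This defines the period map $p:P^\circ\to Y$, where $P^\circ\subset P_2^7$ is the open set of configurations in general position.

The map $p$ is algebraic by Borel's theorem [Bo]. By [K1, Theorem 2.5], periods identify the moduli space of smooth quartics with a dense open subset of $\mathcal B/\Gamma$. We use only the consequence that **$p$ is dominant**.

Call $\lambda\in L_-^*$ *polar* if $\lambda^2=-\frac12$. In that case $\bar\lambda\cdot\kappa$ is odd, by (2). The formula for the Geiser involution and the relation $\rho^2=-1$ on $L_-$ give, for polar $\lambda$ and $z\in\hat{\mathcal B}$,
$$\overline{\rho\lambda}=\bar\lambda+\kappa,\qquad\langle\lambda,\rho\lambda\rangle=0,\qquad\langle\rho\lambda,z\rangle=-\sqrt{-1}\,\langle\lambda,z\rangle.\tag{3}$$

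### 2.4. The automorphic forms

Write elements of $\mathbb C[A]$ as $\theta=\sum\theta(x)[x]$, and put $\delta_x=[x]-[x+\kappa]$.

Let $M$ be a Göpel set. The 16 classes $0,\kappa,\alpha,\alpha+\kappa$ $(\alpha\in M)$ are distinct and mutually orthogonal in the non-degenerate space $A\cong\mathbb F_2^8$. They therefore form a subspace $V=V^\perp$.

Choose $\beta\in A$ with $q(\beta)=-\frac12$ and with $\beta\cdot\alpha$ odd for all $\alpha\in M$. We take $\beta=e_0$ for Fano sets and $\beta=e_2+e_4+e_6$ for $M_0$; renumbering covers the other Pascal sets. Then $\beta\cdot a\equiv q(a)$ for $a\in V$. Hence $\beta$ is unique modulo $V$, and $q=-\frac12$ on all of $\beta+V$. Define
$$\theta_M=\sum_{a\in V}(-1)^{\beta\cdot a}[\beta+a]=\delta_\beta-\sum_{\alpha\in M}\delta_{\beta+\alpha}.\tag{4}$$
Up to sign, these are Kondō's 135 vectors $\theta_V$. His maximal isotropic subspace is $\ker(q|_V)$. The isometries of $(A,q)$ permute the vectors $\pm\theta_M$. Let $\Theta$ be their span.

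We need two properties of these vectors. First, for $\alpha\in M$ the reflection $s_\alpha(x)=x+(x\cdot\alpha)\alpha$ acts on $\beta+V$ as translation by $\alpha$. Therefore
$$s_\alpha\theta_M=-\theta_M\qquad(\alpha\in M).\tag{5}$$
Second, write $\delta_{ijk}=\delta_{e_i+e_j+e_k}$. Since $\delta_{x+\kappa}=-\delta_x$, formula (4) gives
$$\theta_M=\delta_{e_0}-\sum_{\alpha_{ijk}\in M}\delta_{ijk}\qquad(M\text{ Fano}),\tag{6}$$
$$\theta_{M_0}=\delta_{246}+\delta_{257}+\delta_{347}+\delta_{356}-\delta_{346}-\delta_{357}-\delta_{247}-\delta_{256}=\theta_{M_2}-\theta_{M_1}.\tag{7}$$

The Weil representation of $\mathrm{SL}_2(\mathbb Z)$ on $\mathbb C[A]$ is given on the standard generators by
$$\mathsf T[x]=e^{\pi\sqrt{-1}\,q(x)}[x],\qquad \mathsf S[x]=\frac{\sqrt{-1}}{16}\sum_y(-1)^{x\cdot y}[y].$$
Clearly $\mathsf T\theta_M=-\sqrt{-1}\,\theta_M$. Since $V^\perp=V$ and $\beta^2$ is odd, we also have
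$$(\mathsf S\theta_M)(y)=\frac{\sqrt{-1}}{16}(-1)^{\beta\cdot y}\sum_{a\in V}(-1)^{(\beta+y)\cdot a}=-\sqrt{-1}\,\theta_M(y).$$
These are the multipliers of $\eta^{-6}$. So for $\theta\in\Theta$, the function $\eta(\tau)^{-6}\theta$ is a vector-valued modular form of weight $-3$, with principal part $e^{-\pi\sqrt{-1}\tau/2}\,\theta$.

Let $\hat{\mathcal D}$ be the component of $\{z\in L_-\otimes\mathbb C: z^2=0,\ \langle z,\bar z\rangle>0\}$ that contains $\hat{\mathcal B}$. Borcherds' additive lift of $\eta^{-6}\theta$ is a meromorphic function $F_\theta$ on $\hat{\mathcal D}$, linear in $\theta$. It has the following properties [B, Theorem 14.3, with the singularities given by Theorem 6.2].

**(B1)** We have $F_\theta(tz)=t^{-2}F_\theta(z)$. By the invariance of the theta kernel, $F_{g\theta}(gz)=F_\theta(z)$ for every $g\in\mathrm O(L_-)$ preserving $\hat{\mathcal D}$.

**(B2)** There is a constant $C\neq0$ such that, for every $z_0\in\hat{\mathcal D}$, the function
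$$F_\theta(z)-C\sum_{\lambda\text{ polar},\ \lambda\perp z_0}\frac{\theta(\bar\lambda)}{\langle\lambda,z\rangle^2}$$
is holomorphic near $z_0$.

No non-zero real vector is orthogonal to all of $\hat{\mathcal B}$, so $F_\theta$ restricts to a meromorphic function on $\hat{\mathcal B}$. Kondō's forms are $F_M=F_{\theta_M}$.

## 3. Two lemmas

Put $P_M(v)=F_M(\omega_v)$. By (B1), this does not depend on the branch of $\omega_v$.

**Lemma 3.** *The function $P_M$ is holomorphic on $U$. Let $v(t)$ be a holomorphic arc in $U'$ with $d_\alpha(v(0))=0$ and $v(t)\in U$ for $t\ne0$. Then $P_M(v(t))$ has a finite limit as $t\to0$. If $\alpha\in M$, the limit is zero.*

*Proof.* For $v\in U'$, let $\tilde X$ be the minimal resolution of $X_v$, with its map $\pi:\tilde X\to S_v$. We first observe:

$(*)$ *An integral class of square $-2$ on $\tilde X$ that is orthogonal to the 2-form and to $\pi^*N$ is, up to sign, an exceptional curve of $\tilde X\to X_v$.*

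Indeed, the class is algebraic by the Lefschetz theorem, and effective up to sign by Riemann–Roch. It is orthogonal to the pull-back of an ample class, so it is supported on the exceptional curves. These are disjoint $(-2)$-curves, which proves $(*)$.

If $v\in U$, there are no exceptional curves. Applying $(*)$ to $2\lambda$ shows that no polar vector $\lambda$ is orthogonal to $\omega_v$. By (B2), $P_M$ is holomorphic on $U$.

Now let $v=v(0)$, and let $r_1,r_2$ be the two exceptional curves. Ordinary double points admit a simultaneous resolution after a finite base change [At]. So we may assume that $\tilde X$ is the central fibre of a smooth family whose other fibres are the $X_{v(t)}$. The 2-forms $\Omega/w$ and the line bundles $\pi^*e_i$ extend over this family. Identify $H^2(\tilde X,\mathbb Z)$ with $L$ by parallel transport. Then $\omega_{v(t)}$ tends to the period vector $z$ of $\tilde X$. We have $\langle z,\bar z\rangle>0$, and $\rho z=\sqrt{-1}\,z$ by continuity, so $z\in\hat{\mathcal B}$.

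The classes $r_1,r_2$ lie in $L_-$ and are orthogonal to $z$. Near each double point, $X_v$ has an equation $w^2=xy$ with $E=\{x=0\}$. Hence
$$\pi^*E=2E'+r_1+r_2,$$
where $E'$ is the reduced strict transform of $E$. It follows that the vector $\mu=\frac12(r_1+r_2)$ satisfies
$$\mu\in L_-^*,\qquad\bar\mu=\alpha,\qquad\mu^2=-1,\qquad\mu\perp z .$$

*There is no pole at $z$.* Suppose that a polar vector $\lambda$ is orthogonal to $z$. By (3) and $(*)$, the vectors $2\lambda$ and $2\rho\lambda$ are $\pm r_1$ and $\pm r_2$ in some order. Then $\lambda+\rho\lambda\equiv\mu\pmod{L_-}$. By (3) this says that $\kappa=\alpha$ in $A$, which is false. So $F_M$ is holomorphic at $z$, and $P_M(v(t))\to F_M(z)$.

*There is a zero at $z$ if $\alpha\in M$.* The reflection $g(y)=y+2\langle y,\mu\rangle\mu$ preserves $L_-$. It fixes $z$, so it preserves $\hat{\mathcal D}$. By (2) it acts on $A$ as $s_\alpha$. Now (B1) and (5) give
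$$F_M(z)=F_{g\theta_M}(gz)=-F_M(z).\qquad\blacksquare$$

**Lemma 4.** *The restrictions of the $F_M$ to $\hat{\mathcal B}$ span a space of dimension 15.*

*Proof.* We first show that $\dim\Theta=15$. By (7) and its renumberings, the Fano vectors span $\Theta$. In (6), the coefficient of $\delta_{e_0}$ is $-\frac17$ times the sum of the other coefficients. So $\Theta$ is isomorphic to the span of the indicator functions $1_M$ of the Fano planes, in the space $\mathbb C^{35}$ of functions on triples.

Let $\partial:\mathbb C^{35}\to\mathbb C^{21}$ be the map that sums over the triples containing a given pair. Its kernel is the irreducible $\mathfrak S_7$-module of shape $(4,3)$, of dimension 14 [J, §17]. Each pair lies on exactly one line of a Fano plane, so $\partial1_M$ is the constant function 1. The differences $1_M-1_{M'}$ therefore span a non-zero submodule of $\ker\partial$, hence all of it. Since $1_M\notin\ker\partial$, we get $\dim\Theta=15$.

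It remains to show that $F_\theta|_{\hat{\mathcal B}}\ne0$ for $0\ne\theta\in\Theta$. Choose $x$ with $\theta(x)\ne0$, so that $q(x)=-\frac12$. Represent $x$ by a vector orthogonal to the hyperbolic summand of $L_-$. Adding a vector of suitable even norm from that summand gives a polar vector $\lambda$ with $\bar\lambda=x$. Choose a real vector $y$ with $y^2>0$ orthogonal to $\lambda$ and $\rho\lambda$. Then $z_0=y-\sqrt{-1}\,\rho y$ lies in $\hat{\mathcal B}\cap\lambda^\perp$.

Let $\lambda'$ be any polar vector orthogonal to $z_0$. By (2) and (3), the integers $2\langle\lambda',\lambda\rangle$ and $2\langle\lambda',\rho\lambda\rangle$ have odd sum, so one of them is non-zero. The real vectors orthogonal to $z_0$ form a negative definite space. The Cauchy–Schwarz inequality thus forces $\lambda'\in\{\pm\lambda,\pm\rho\lambda\}$.

Since $\theta(x+\kappa)=-\theta(x)$, formula (3) shows that the four terms in (B2) are equal on $\hat{\mathcal B}$. So $F_\theta|_{\hat{\mathcal B}}$ has the non-zero polar part $4C\theta(x)\langle\lambda,z\rangle^{-2}$ at $z_0$. $\blacksquare$

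## 4. Proof of Theorem 2

Near a general point of a hypersurface $d_\alpha=0$, take $d_\alpha$ as one of the coordinates and expand $P_M$ in a Laurent series in it. By Lemma 3, the negative powers vanish, and so does the constant term if $\alpha\in M$. Thus $P_M$ is holomorphic outside a subset of codimension 2 in $\mathbb C^{21}$. By Hartogs' theorem it is entire.

We have $J_{tv}=t^{21}J_v$, so $\omega_{tv}=t^{-21/2}\omega_v$ for $t$ near 1. By (B1),
$$P_M(tv)=t^{21}P_M(v).$$
Hence $P_M$ is a homogeneous polynomial of degree 21. It is divisible by $d_\alpha$ for every $\alpha\in M$, and therefore by $G_M$. Since $G_M$ also has degree 21,
$$P_M=c_MG_M\qquad\text{for some }c_M\in\mathbb C .$$

By (7), $c_{M_0}G_{M_0}=c_{M_2}G_{M_2}-c_{M_1}G_{M_1}$. Compare this with (1). Since $G_{M_1}$ and $G_{M_2}$ are linearly independent, the three constants agree up to sign.

The same holds after any renumbering of the points, which preserves (1) and (7) up to signs. Every Pascal set is a renumbering of $M_0$. Every pair consisting of a Fano set and its image under a transposition is a renumbering of $(M_1,M_2)$. Transpositions generate $\mathfrak S_7$, so all the $c_M$ equal one constant $c$ up to sign.

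If $c=0$, then every $F_M$ vanishes on $\hat{\mathcal B}$, because $p$ is dominant. This contradicts Lemma 4. $\blacksquare$

## 5. Proof of Theorem 1

**The two maps coincide.** Since $p$ is dominant, Theorem 2 shows that $F\mapsto F(\omega_v)$ is an isomorphism from the span of the $F_M|_{\hat{\mathcal B}}$ onto the span of the $G_M$. By Lemma 4, both have dimension 15. In corresponding bases,
$$\varphi\circ p=\psi .$$
By (B1), $\Gamma$ permutes the forms $\pm F_M$, and $\tilde\Gamma\langle\rho\rangle$ acts on their span by scalars. So $\varphi$ is $\mathrm{Sp}_6(\mathbb F_2)$-equivariant.

**Birationality.** Normalize a configuration in $P^\circ$ so that $v_1,v_2,v_3$ is the standard basis and $v_4=(1,1,1)$. Let $\{n,a,b\}=\{5,6,7\}$ and write $v_n=(x,y,z)$. Up to sign, the quotient
$$\frac{(12n)(134)(1ab)\,Q_1}{(13n)(124)(1ab)\,Q_1}=\frac zy$$
is a ratio of two Pascal invariants. Exchanging the indices 1 and 2 gives $z/x$. So the configuration is recovered rationally from its image under $\psi$. Hence $\psi$ is injective on $P^\circ$ and birational onto its image.

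It follows that the dominant morphism $p$ is injective, and so birational. Therefore $\varphi=\psi\circ p^{-1}$ is a rational map, birational onto its image.

**The cubic relations.** Suppose that two triples of Göpel sets contain the same roots, counted with multiplicity. Since $G_M=\prod_{\alpha\in M}d_\alpha$, the two products of Göpel invariants are equal. By Theorem 2, the two products of automorphic forms are equal up to sign on $\hat{\mathcal B}$.

For each of the six bijections $f:\{2,3,4\}\to\{5,6,7\}$, consider the Pascal set
$$M_f=\{\alpha_1\}\cup\{\alpha_{1\,j\,f(j)},\ \alpha_{j\,f(j)}:\ j=2,3,4\}.$$
The three even bijections use each of the nine pairs $(j,f(j))$ exactly once, and so do the three odd ones. This gives two triples as above, and $\alpha_1$ is the only root common to all six sets.

Given a positive root $\alpha$, choose $g\in W(E_7)$ with $g\alpha_1=\alpha$. The sets $gM_f$ again form two such triples, now with $\alpha$ as their only common root. Hence
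$$\prod_{f\text{ even}}F_{gM_f}=\pm\prod_{f\text{ odd}}F_{gM_f}\qquad\text{on }\hat{\mathcal B}.$$
Distinct Göpel invariants are not proportional. So, by unique factorization, this is a non-trivial cubic equation on $\mathbb P^{14}$. These are the 63 cubic relations, one for each positive root $\alpha$, or equivalently for each non-zero isotropic vector $\alpha+\kappa$ of $A$. $\blacksquare$

## References

[AF] D. Allcock and E. Freitag, *Cubic surfaces and Borcherds products*, Comment. Math. Helv. 77 (2002), 270–296.

[At] M. F. Atiyah, *On analytic surfaces with double points*, Proc. Roy. Soc. London Ser. A 247 (1958), 237–244.

[B] R. E. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998), 491–562.

[Bo] A. Borel, *Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem*, J. Differential Geom. 6 (1972), 543–560.

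[C] A. B. Coble, *Algebraic Geometry and Theta Functions*, Amer. Math. Soc. Colloq. Publ. 10, 1929.

[CGL] E. Colombo, B. van Geemen and E. Looijenga, *Del Pezzo moduli via root systems*, arXiv:math/0702442.

[D] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[DO] I. Dolgachev and D. Ortland, *Point sets in projective spaces and theta functions*, Astérisque 165 (1988).

[J] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, Springer, 1978.

[K1] S. Kondō, *A complex hyperbolic structure for the moduli space of curves of genus three*, J. reine angew. Math. 525 (2000), 219–232.

[K2] S. Kondō, *Moduli of plane quartics, Göpel invariants and Borcherds products*, arXiv:0906.2598.

[L] E. Looijenga, *Invariants of quartic plane curves as automorphic forms*, arXiv:math/0505532.

[MT] K. Matsumoto and T. Terasoma, *Thomae type formula for K3 surfaces given by double covers of the projective plane branching along six lines*, arXiv:1001.4865.
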